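# Critical slowing down beyond the exponent parameter: spectral-edge classes in Random Orthogonal and related spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical decay of mean-field spin glasses is usually obtained from the Mode-Coupling relation, with an exponent parameter $\lambda=w_2/w_1$ computed from replicas. We obtain it instead from the dynamical mean-field equations, without assuming a power law, for Ising spins with orthogonally invariant and $p$-body couplings. At transitions with a nonzero plateau we prove the formula of Caltagirone *et al.* and extend it to discontinuous transitions in a magnetic field. At continuous zero-field transitions we show that the formula fails in general. For two-body couplings whose spectral density vanishes at the edge with exponent $\theta$, the decay exponent is $a=\theta$ if $1/3<\theta<1$. At $\theta=1/3$ it obeys a cubic exponent relation, and for $\theta<1/3$ the transition is discontinuous. Every $a\in(0,1)$ other than $1/3$ is realized in this way. We also derive the limiting values of $\lambda$ in the Random Orthogonal Model.

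## I. Introduction and framework

At the dynamical transition of a mean-field spin glass, the equilibrium autocorrelation approaches its plateau $q$ algebraically. Mode-Coupling Theory (MCT) [1] expresses the exponent through a single parameter:

$$
C(t)-q\propto t^{-a},\qquad \frac{\Gamma^2(1-a)}{\Gamma(1-2a)}=\lambda. \tag{1}
$$

This parameter was found dynamically for the Sherrington–Kirkpatrick (SK) model [2] and the spherical $p$-spin model [3]. It was later identified with the ratio $w_2/w_1$ of two cubic coefficients of the replicated free energy [4,5]. Caltagirone, Ferrari, Leuzzi, Parisi and Rizzo [6] evaluated this ratio for a class of Ising models that contains the SK, $p$-spin and Random Orthogonal models.

Their result has three limitations. It relies on the correspondence between replicas and dynamics, and on an assumed power law. It excludes discontinuous transitions in a field. It also needs a cubic expansion with $0<w_1<\infty$, which many models of the class do not have.

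The static method has since been extended to the logarithmic decay at $\lambda=1$ [7]. Dynamical mean-field equations for orthogonally invariant couplings have been established for Langevin dynamics [8] and derived for single-spin-flip dynamics [9]. For the zero-field SK model, Szamel [10] obtained the equilibrium equations of Glauber dynamics and, assuming a power law, found $a=1/2$. On the static side, Cherrier, Dean and Lefèvre [11] showed that a continuous transition requires a spectral density that vanishes at its upper edge, $\rho(\xi)\propto(\xi_+-\xi)^\theta$ with $\theta>0$.

Here we remove the three limitations for the exponent $a$. Theorem 1 proves the formula of Ref. [6] and extends it to any field. Theorem 2, our main result, covers the continuous zero-field transitions. For two-body couplings these have $w_2=0$, so the static ratio either is undefined or predicts $a=1/2$. We find instead $a=\theta$ for $1/3<\theta<1$, while at $\theta=1/3$

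$$
\frac{\Gamma^3(1-a)}{\Gamma(1-3a)}=\frac23\,\mathcal A^3, \tag{2}
$$

where $\mathcal A$ is an explicit amplitude of the spectral edge.

Our starting point is the standard effective single-spin process at $N=\infty$. The theorems are rigorous statements about that process; we do not prove convergence of the $N$-spin dynamics to it.

Section II defines the model and its dynamics. Section III contains the computation of the exponents. Section IV treats the Random Orthogonal Model (ROM), and Section V concludes.

## II. The general model

Consider $N$ Ising spins with

$$
\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_{p\ge3}\sqrt{\frac{R^{(p)}}{p!}}\sum_{i_1<\dots<i_p}J^{(p)}_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}-H\sum_i\sigma_i . \tag{3}
$$

The matrix $J$ has Haar-distributed eigenvectors and a compactly supported spectral law $\rho$ with upper edge $\xi_+$. Any Gaussian two-body term is included in $J$. The $J^{(p)}$ are independent centered Gaussians of variance $p!/N^{p-1}$, and $R(x)=\sum_pR^{(p)}x^p/p!$ is a polynomial. Define

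$$
\mathcal G(z)=\int\frac{\rho(d\xi)}{z-\beta\xi},\qquad g(x)=\mathcal G^{-1}(x)-\frac1x,\qquad f(x)=\beta^2R'(x), \tag{4}
$$

for $z\ge z_+=\beta\xi_+$. The function $g$ is analytic on $[0,\mathcal G(z_+))$. In the notation of Ref. [6], $g(x)=\beta G'(\beta x)$.

The replica symmetric phase has an overlap $q_0$ and a static field $y$:

$$
y=\beta H+\sqrt{\Lambda_0}\,\zeta_0,\qquad q_0=\mathbb E\tanh^2y,\qquad \Lambda_0=f(q_0)+q_0\,g'(1-q_0), \tag{5}
$$

with $\zeta_0$ a standard Gaussian. For $H=0$ we take $y=q_0=0$. We assume $1-q_0\le\mathcal G(z_+)$ and put $z_0=\mathcal G^{-1}(1-q_0)$.

Equilibrium heat-bath dynamics reduces to one spin. Its initial value has mean $\tanh y$. At the rings of a rate-one Poisson clock it is redrawn with probability proportional to $e^{\sigma h(t)}$, where

$$
h(t)=y+\zeta(t)+M(0)\sigma(t)-\int_{(0,t]}M(t-t')\,d\sigma(t'). \tag{6}
$$

Here $\zeta$ is an independent centered stationary Gaussian process with covariance $M$. Let $C(t)=\mathbb E\,\sigma(t)\sigma(0)$, including the average over $y$. Throughout, square brackets around a function denote the transform

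$$
[u](s)=s\int_0^\infty e^{-st}u(t)\,dt . \tag{7}
$$

The self-consistency condition is

$$
[M]=[f(C)]-f(q_0)+g(1-q_0)-g(\chi),\qquad \chi=1-[C]. \tag{8}
$$

This is the equilibrium form of the generating-functional equations. In those equations the two-body term gives a retarded self-interaction $g(r)-g(0)$, understood as a convolution series in the response $r$ [8,9]. The $p$-body terms add $f'(C)r$ [12]. The fluctuation-dissipation theorem gives $r=-\dot C$, whose Laplace transform is $\chi$. The total self-interaction is then $-\dot M$, and the noise has covariance $\Lambda_0+M$. For the zero-field SK model, Eqs. (6) and (8) are those of Ref. [10].

Autocorrelations of a reversible dynamics are completely monotone (CM): they have the form $u(t)=\int e^{-\gamma t}\mu_u(d\gamma)$ with $\mu_u\ge0$ on $[0,\infty)$. By a *solution* we mean a CM kernel $M$ that satisfies Eq. (8). CM functions are taken bounded unless stated otherwise.

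## III. Computation of the critical exponents

### A. Comparison of transforms

We write $c$ for positive constants that may change from line to line. If $u$ is CM, then $[u]$ increases from $u(\infty)$ to $u(0)$ and $[u]/s$ decreases. Hence $s=O([u^k])$ as $s\to0$ whenever $u\ne0$. Jensen's inequality gives $[u]^k\le[u^k]$.

For CM $\psi$,

$$
[u\psi](s)=\int\frac{s}{s+\gamma}\,[u](s+\gamma)\,\mu_\psi(d\gamma). \tag{9}
$$

An inequality between transforms on $[s_0,\infty)$ therefore survives multiplication of both functions by $\psi$. Replacing one factor at a time gives the *comparison rule*: if $u,\varphi$ are CM and $[u]\le[\varphi]$ on $[s_0,\infty)$, then $[u^k]\le[\varphi^k]$ there.

Let $K,u$ be CM and $D>0$. Factoring $K-Du$ out of $K^k-D^ku^k$ gives, in the same way,

$$
\big|[K]-D[u]\big|\le c[u^2]\ \text{ for all }s\quad\Longrightarrow\quad[K^k]=D^k[u^k]+O([u^{k+1}]). \tag{10}
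$$

Splitting the time integral at any $T$ gives

$$
[u^{k+1}]\le u(T)[u^k]+u(0)^{k+1}Ts. \tag{11}
$$

A *complete Bernstein function* is nonnegative on $(0,\infty)$ and continues analytically to the upper half-plane with nonnegative imaginary part. This class is closed under sums, compositions and pointwise limits. Each member divided by $s$ is nonincreasing, and the bounded members are exactly the transforms of CM functions [13].

### B. The single spin

Fix $y$, and put $m=\tanh y$ and $v=1-m^2$. Let $C_y$ be the autocorrelation produced by an arbitrary CM kernel $M$.

If two kernels differ by $\Delta M$, then for $t\le T$

$$
|\Delta C_y(t)|\le c_T\Big(|\Delta M(0)|+\int_0^t|\Delta M|\Big), \tag{12}
$$

with $c_T$ depending only on $T$. To see this, fix $\sigma(0)$ and the ring times $t_1,\dots,t_n$. Each of the $2^n$ outcomes has probability $\mathbb E\prod_i(1+\sigma_i\tanh h(t_i))/2$. Interpolate linearly between the two kernels. Gaussian integration by parts bounds the derivative of this probability by $c\sum_{i,j}|\Delta M(|t_i-t_j|)|$. Averaging over the Poisson times gives Eq. (12).

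Now define the self-energy $\Sigma$ by

$$
\frac1{\chi_y}=\frac1v+[M]+\Sigma,\qquad \chi_y=1-[C_y]. \tag{13}
$$

**Lemma 1.** *$C_y$ is CM, $\Sigma$ is a complete Bernstein function, and $\Sigma(s)\ge s$. With $c$ depending only on an upper bound for $M(0)$,*

$$
\big|\Sigma-2m^2[M^2]\big|\le\frac cv\big([M^3]+s\big), \tag{14}
$$

$$
\big|\Sigma-\tfrac23[M^3]\big|\le c\big([M^4]+s\big)\qquad\text{if }m=0. \tag{15}
$$

That the zero-field self-energy starts at cubic order was argued by symmetry in Ref. [10]. We need its coefficient and a bound on the remainder.

*Proof.* By Eq. (12) and weak approximation of $\mu_M$, it suffices to treat finite sums $M=\sum_i\kappa_i^2e^{-\gamma_it}$ with $\gamma_i>0$. We use the usual Markov embedding, as in Ref. [10]:

$$
h=y+\kappa\cdot x,\qquad dx_i=-\gamma_i(x_i-\kappa_i\sigma)\,dt+\sqrt{2\gamma_i}\,dW_i .
$$

This process is reversible. In equilibrium $\sigma$ has probability $p_\sigma=(1+\sigma m)/2$. Given $\sigma$, the law $\pi_\sigma$ of $x$ is Gaussian with mean $\sigma\kappa$ and unit covariance.

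The generator is $-(P+\mathcal L)$. Here $P=1-\mathbb E(\,\cdot\,|x)$ is an orthogonal projection, and $\mathcal L\ge0$ is the Ornstein–Uhlenbeck part, with $\mathcal L\sigma=0$. Thus $C_y$ is CM. With $S=s(s+\mathcal L)^{-1}$, the resolvent identity gives $\chi_y=(P\sigma,(s+PSP)^{-1}P\sigma)$. Hence

$$
\frac1{\chi_y}=\min\big\{s\|j\|^2+(j,Sj):\ \mathbb E(j|x)=0,\ (\sigma,j)=1\big\}. \tag{16}
$$

The constraints say that the signed measure $\mathcal J(dx)=2\sigma p_\sigma j(\sigma,x)\pi_\sigma(dx)$ is independent of $\sigma$ and has mass one. Put

$$
Z(\omega)=\int e^{\omega\cdot x-|\omega|^2/2}\mathcal J(dx),\qquad \ell=\kappa\cdot\omega .
$$

The Hermite polynomials of $x-\sigma\kappa$ diagonalize $\mathcal L$. The coefficients of $j(\sigma,\cdot)$ in this basis are the Taylor coefficients of $\sigma Ze^{-\sigma\ell}/(2p_\sigma)$.

Define a norm on power series by making the monomials orthogonal, with $\|\omega^\alpha\|_s^2=\alpha!\,s/(s+\alpha\cdot\gamma)$. Then $\|\ell^n\|_s^2=n!\,[M^n]$. Since $4p_+p_-=v$,

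$$
(j,Sj)=\frac1v\sum_\sigma p_\sigma\|Ze^{\sigma\ell}\|_s^2=\frac1v\|X\|_s^2+\|Y\|_s^2,
$$

where $X=Z(\cosh\ell+m\sinh\ell)$ and $Y=Z\sinh\ell$.

Let subscripts denote homogeneous parts. From $X_0=1$ and $Y=X\tanh\ell/(1+m\tanh\ell)$,

$$
Y_1=\ell,\qquad Y_2=X_1\ell-m\ell^2,\qquad Y_3=X_2\ell-mX_1\ell^2+(m^2-\tfrac13)\ell^3 .
$$

The terms $X_0$ and $Y_1$ contribute exactly $1/v+[M]$. Therefore

$$
\Sigma=\min\Big\{s\|j\|^2+\frac1v\sum_{n\ge1}\|X_n\|_s^2+\sum_{n\ge2}\|Y_n\|_s^2\Big\}. \tag{17}
$$

Since $\|j\|\ge1$, we have $\Sigma\ge s$. For complex $s$, $\Sigma$ still equals the expression in braces, evaluated at $j=(s+PSP)^{-1}P\sigma/\chi_y$ with squared moduli of the coefficients. Every weight has nonnegative imaginary part when $\operatorname{Im}s>0$, so $\Sigma$ is complete Bernstein.

*Upper bounds.* Take for $Z$ the cubic Taylor polynomial of $1/(\cosh\ell+m\sinh\ell)$. This is admissible, with $\mathcal J$ a polynomial times a standard Gaussian. Then $X_1=X_2=X_3=0$, so degrees two and three contribute $2m^2[M^2]+6(m^2-\frac13)^2[M^3]$.

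The coefficient of $\ell^n$ in $Ze^{\pm\ell}$ is at most $c(1+n)^3/n!$ in modulus. Hence the higher degrees contribute at most $c[M^4]/v$, and $\|j\|^2\le c/v$.

*Lower bounds.* Let $T_I$, with $I=(i_1,\dots,i_n)$, be the symmetric coefficient tensor of $X_n$. Write $\kappa_I=\prod_l\kappa_{i_l}$ and $\gamma_I=\sum_l\gamma_{i_l}$. Then

$$
(X_n\ell,\ell^{n+1})_s=(n+1)!\sum_IT_I\kappa_I\,\frac{s}{s+\gamma_I}\,[M](s+\gamma_I).
$$

By Cauchy–Schwarz, $[M]^2\le[M^2]$ and Eq. (9), its modulus is at most $(n+1)\sqrt{n!}\,\|X_n\|_s[M^{n+2}]^{1/2}$. Completing the square, for any real $d$,

$$
\|X_n\|_s^2+\|X_n\ell-d\,\ell^{n+1}\|_s^2\ge d^2(n+1)!\,\big([M^{n+1}]-(n+1)[M^{n+2}]\big).
$$

Use this in Eq. (17) with $(n,d)=(1,m)$, or with $(n,d)=(2,\frac13)$ if $m=0$. ∎

A constant part of the kernel can be moved into the static field. Write $M=\Lambda+K$ with $K(\infty)=0$. Then Eq. (6) becomes the process with kernel $K$ in the field $y+\sqrt\Lambda\,\zeta_1+\Lambda\sigma(0)$, where $\zeta_1$ is a standard Gaussian. Given the value $y'$ of this field, $\sigma(0)$ has mean $\tanh y'$.

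From now on $m=\tanh y'$ and $v=1-m^2$, and their averages are

$$
\langle O(m)\rangle=\mathbb E_{y,\zeta_1}\,\frac{\cosh(y+\sqrt\Lambda\,\zeta_1)}{e^{\Lambda/2}\cosh y}\;O\big(\tanh(y+\sqrt\Lambda\,\zeta_1)\big). \tag{18}
$$

Lemma 1 at $s\to0$ gives $C(\infty)=q(\Lambda):=\langle m^2\rangle$. Gaussian integration by parts gives $q'(\Lambda)=\langle v^2\rangle$.

### C. The solution and its plateau

At $s\to0$, Eq. (8) becomes

$$
\Lambda=f(q)-f(q_0)+g(1-q_0)-g(1-q),\qquad q=\langle m^2\rangle . \tag{19}
$$

The following is the analogue for our model of the existence and maximum theorems of MCT [14].

**Lemma 2.** *There is exactly one solution $M$, and $M(\infty)$ is the largest root $\Lambda_*\ge0$ of Eq. (19).*

*Proof.* The Nevanlinna representation reads $z-1/\mathcal G(z)=\text{const}+\beta^2\int\nu(d\xi)/(z-\beta\xi)$. The measure $\nu\ge0$ is independent of $\beta$, has mass $\operatorname{Var}\rho$, and is supported in $\xi\le\xi_+$. With $x_0=z_0/\beta$, the function

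$$
B(\eta):=\frac1{\mathcal G(z_0+\eta)}-\frac1{\mathcal G(z_0)}-\eta=\int\frac{\eta\,\nu(d\xi)}{(x_0-\xi)(x_0-\xi+\eta/\beta)} \tag{20}
$$

is therefore bounded and complete Bernstein. It satisfies $B(\infty)-B(\eta)\le\beta^2\operatorname{Var}\rho/\eta$.

For any CM kernel $M$, set

$$
\Phi=[f(C)]-f(q_0),\qquad \Pi=\frac1\chi-\frac1{1-q_0}-[M].
$$

By the definition of $g$, Eq. (8) is equivalent to either of

$$
\chi=\mathcal G(z_0+\Phi+\Pi),\qquad [M]=\Phi+B(\Phi+\Pi). \tag{21}
$$

The function $\Phi$ is complete Bernstein because $C$ is CM and $C\ge q_0$. So is $\Pi$. Indeed $\chi=\mathbb E\chi_y$, so Eq. (13) and Jensen's inequality give $\Pi\ge0$. For $\operatorname{Im}s>0$,

$$
-\operatorname{Im}\chi=\mathbb E\,|\chi_y|^2\operatorname{Im}\frac1{\chi_y}\ge|\chi|^2\operatorname{Im}[M],
$$

which is $\operatorname{Im}\Pi\ge0$.

Hence $\Phi+B(\Phi+\Pi)$ is the transform of a new CM kernel $M^\sharp$. Since $\chi\le1/s$, the limit $s\to\infty$ gives

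$$
M^\sharp(0)=M_0:=f(1)-f(q_0)+B(\infty),\qquad -\dot M^\sharp(0)\le f'(1)+\beta^2\operatorname{Var}\rho .
$$

The limit $s\to0$ gives $M^\sharp(\infty)=F(M(\infty))$, where

$$
F=\Phi_0+B(\Phi_0+\Pi_0),\qquad \Phi_0=f(q(\Lambda))-f(q_0),\qquad \Pi_0=\frac1{1-q(\Lambda)}-\frac1{1-q_0}-\Lambda . \tag{22}
$$

Because $\Pi_0'=\langle v^2\rangle/\langle v\rangle^2-1\ge0$, the map $F$ is nondecreasing. It is continuous and bounded by $M_0$, and $F(0)=0$. Its fixed points are the roots of Eq. (19).

Consider the measures $\mu_M$ with mass $M_0$, first moment at most $f'(1)+\beta^2\operatorname{Var}\rho$, and mass at least $\Lambda_*$ at zero. They form a nonempty, convex, weakly compact set. The map $M\mapsto M^\sharp$ preserves this set and is continuous by Eq. (12). The Schauder–Tychonoff theorem gives a solution. Its plateau is a root of Eq. (19) that is at least $\Lambda_*$, so it equals $\Lambda_*$.

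For uniqueness, note that any two solutions have $M(0)=M_0$ and $0\le-\dot C\le1$. Expand $g$ at zero in Eq. (8), for large $s$. This gives

$$
\Delta M=\Delta f(C)+g'(0)\Delta C+\phi*\Delta C .
$$

Here $\phi$ is a series of convolutions of the two responses. It is locally bounded, because an $n$-fold convolution is at most $t^{n-1}/(n-1)!$ and the coefficients grow at most exponentially. Thus $|\Delta M(t)|\le c\sup_{[0,t]}|\Delta C|$ on bounded intervals. Equation (12) and Gronwall's inequality give $\Delta M=0$. ∎

### D. The power law

For an integer $k\ge2$, the function

$$
\lambda_k(x)=\frac{\Gamma^k(1-x)}{\Gamma(1-kx)}
$$

decreases strictly from $1$ to $0$ on $[0,1/k)$.

**Lemma 3.** *Let $u\neq0$ be CM with $u(\infty)=0$, and put $U=[u]$. Suppose that for some $\lambda,\delta>0$, as $s\to0$,*

$$
U^k\ge cs,\qquad U^k=\lambda[u^k]+O\big(U^{k+\delta}+[u^{k+1}]\big). \tag{23}
$$

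*Then $\lambda\le1$. If $\lambda<1$, then $t^au(t)$ has a finite positive limit, where $\lambda_k(a)=\lambda$. If $\lambda=1$, then $u$ is not $O(t^{-x})$ for any $x>0$.*

The proof adapts the idea of Pólya peaks, familiar from Mercerian theorems [15].

*Proof.* For CM $\varphi$ put $Q_\varphi=[\varphi]^k/[\varphi^k]\le1$. Call $s$ an *upper record* if $U/[\varphi]$ attains its maximum over $[s,\infty)$ at $s$, and define lower records with the minimum. By the comparison rule,

$$
Q_u\ge Q_\varphi\ \text{ at upper records},\qquad Q_u\le Q_\varphi\ \text{ at lower records}. \tag{24}
$$

If there are no upper records near zero, then $U/[\varphi]$ is bounded. If there are no lower records near zero, it is bounded away from zero.

*Step 1: the exponent.* Let $\varphi_x=(1+t)^{-x}$. Then $[\varphi_x]\sim\Gamma(1-x)s^x$ for $x<1$, and $Q_{\varphi_x}\to\lambda_k(x)$ for $x<1/k$.

The first hypothesis gives $U\ge c[\varphi_{1/k}]$, hence $[u^k]\ge c[\varphi_1]\gg s$. By Eq. (11), $[u^{k+1}]=o([u^k])$. Thus $Q_u\to\lambda$, and $\lambda\le1$.

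Equation (24) now gives $U=O(s^x)$ for $x<a$, and $U\ge cs^x$ for $a<x<1/k$. With $a=0$, this settles the case $\lambda=1$.

Let $\lambda<1$. Since $\min\{(k+1)a,1\}>ka$, these bounds and the comparison rule make the relative error in Eq. (23) a positive power of $s$:

$$
Q_u=\lambda+O(s^{\delta'}),\qquad\delta'>0. \tag{25}
$$

*Step 2: two-sided bounds.* Fix $0<d<\min\{\delta',1-ka\}$. For $0<|\varepsilon|\le1$ let

$$
\varphi^\varepsilon(t)=\frac1{\Gamma(a)\Gamma(1-a)}\int_0^1e^{-\gamma t}\gamma^{a-1}(1+\varepsilon\gamma^d)\,d\gamma .
$$

Then $[\varphi^\varepsilon]\le(1+|\varepsilon|)s^a$ for all $s$, and $[\varphi^\varepsilon]\sim s^a$ at zero. Expanding $\varphi^\varepsilon$ at large $t$ gives

$$
Q_{\varphi^\varepsilon}=\lambda-\varepsilon\lambda k\,\frac{\Gamma(a+d)}{\Gamma(a)}\left(\frac{\Gamma(1-ka-d)}{\Gamma(1-ka)}-\frac{\Gamma(1-a-d)}{\Gamma(1-a)}\right)s^d+o(s^d). \tag{26}
$$

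The difference in parentheses is positive, by strict log-convexity of $\Gamma$. By Eqs. (24)–(26), near zero there are no upper records for $\varepsilon<0$ and no lower records for $\varepsilon>0$. So $U/s^a$ stays between two positive constants.

*Step 3: a scaling limit.* Choose $s_n\to0$ along which $U/s^a$ tends to its upper limit $A$. Put $u_n(t)=s_n^{-a}u(t/s_n)$. Monotonicity gives $u(t)\le cU(1/t)$, so $u_n\le ct^{-a}$. A subsequence converges to a CM function $u_*$, possibly unbounded at zero.

Since $ka<1$, dominated convergence gives $Q_{u_*}=\lambda$ and $[u_*]\le As^a$, with equality at $s=1$. Put $\bar u=At^{-a}/\Gamma(1-a)$. Then $[\bar u^k-u_*^k](1)=0$.

Apply Eq. (9) to $\bar u-u_*$ and $\psi=\sum_{i<k}\bar u^iu_*^{k-1-i}$. The integrand is continuous and nonnegative, and $\mu_\psi$ has full support. Therefore $[u_*]=[\bar u]$ on $[1,\infty)$, and $u_*=\bar u$.

*Step 4: convergence.* Fix $\varepsilon>0$. Since $Q_{u_n}(s)=Q_u(s_ns)$, Eqs. (24)–(26) give an $s_0$, independent of $n$, below which $[u_n]/[\varphi^\varepsilon]$ has no lower record. Hence

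$$
\liminf_{s\to0}\frac U{s^a}\ge\inf_{s\ge s_0}\frac{[u_n]}{[\varphi^\varepsilon]} .
$$

Now $[u_n]\to As^a$ locally uniformly, $[u_n]$ increases, and $[\varphi^\varepsilon]$ is bounded. The lower limit in $n$ of the right side is thus at least $A/(1+\varepsilon)$. Letting $\varepsilon\to0$ gives $U\sim As^a$. Karamata's Tauberian theorem for monotone functions [15] gives $u\sim At^{-a}/\Gamma(1-a)$. ∎

### E. Transitions with a nonzero plateau, in any field

Let $(\Lambda_*,q)$ be the largest root of Eq. (19), with $q>0$ and $1-q<\mathcal G(z_+)$. The last condition is automatic when $q>q_0$. The point is critical if

$$
D\langle v^2\rangle=1,\qquad D=f'(q)+g'(1-q). \tag{27}
$$

For $\Lambda_*>0$ this is the tangency condition of a discontinuous transition. For $\Lambda_*=0$ it is the de Almeida–Thouless condition.

Put $u=C-q$, $U=[u]$ and $K=M-\Lambda_*$. Subtracting Eq. (19) from Eq. (8) gives, for all $s$,

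$$
[K]=DU+\Psi_f-\tfrac12g''(1-q)U^2+O(U^3), \tag{28}
$$

where $\Psi_f=[f(q+u)-f(q)-f'(q)u]\ge0$. In particular Eq. (10) applies. Lemma 1 for the kernel $K$ then gives, as $s\to0$ and uniformly in the static field,

$$
v\Sigma=2vm^2D^2[u^2]+O([u^3]).
$$

With $W=[K]+\Sigma$, Eq. (13) gives

$$
U=\Big\langle\frac{v^2W}{1+vW}\Big\rangle=\langle v^2\rangle[K]+\langle v^2\Sigma\rangle-D^2\langle v^3\rangle U^2+O(U[u^2]).
$$

Insert Eq. (28). The linear terms cancel by Eq. (27), and multiplication by $2D$ leaves

$$
w_1U^2=\Psi+O(U[u^2]),\qquad \Psi:=2\Psi_f+2D\langle v^2\Sigma\rangle=w_2[u^2]+O([u^3]),
$$

where

$$
w_1=g''(1-q)+2D^3\langle v^3\rangle,\qquad w_2=f''(q)+4D^3\langle m^2v^2\rangle>0 .
$$

Since $\Sigma\ge s$, we have $\Psi\ge2s$. With Eq. (11), this implies $[u^2]=O(\Psi)$. Thus $w_1U^2\sim\Psi\ge2s$. It follows that $w_1>0$ and that Eq. (23) holds with $k=2$. Lemma 3 gives the following result.

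**Theorem 1.** *For any field $H$, suppose that the largest root of Eq. (19) satisfies $q>0$, $1-q<\mathcal G(z_+)$ and Eq. (27). With the average (18), define*

$$
\lambda=\frac{f''(q)+4D^3\langle m^2(1-m^2)^2\rangle}{g''(1-q)+2D^3\langle(1-m^2)^3\rangle}. \tag{29}
$$

*Then $0<\lambda\le1$. If $\lambda<1$, then $C(t)-q\sim(t_0/t)^a$ for some $0<t_0<\infty$, with $a\in(0,\frac12)$ given by Eq. (1). If $\lambda=1$, no power law bounds the decay.*

For $H=0$, the average (18) is the $n=1$ measure of Ref. [6]. For $\Lambda_*=0$ it is the $n=0$ measure. In both cases Eq. (29) is the formula of that paper. The case $H\ne0$, $\Lambda_*>0$ is the one excluded there.

### F. Transitions at the spectral edge

Let $H=0$. The paramagnet reaches the edge of the spectrum when $\mathcal G(z_+)=1$, that is, at $\beta_c=\int\rho(d\xi)/(\xi_+-\xi)$ [11]. Suppose that at $\beta_c$, for some $\delta>0$,

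$$
E(\eta):=1-\mathcal G(z_++\eta)=\mathcal A\,\eta^\theta\big(1+O(\eta^\delta)\big),\qquad0<\theta<1 . \tag{30}
$$

This holds if $\rho(\xi)=\rho_0(\xi_+-\xi)^\theta$ near the edge, up to a relative power-law correction. In that case

$$
\mathcal A=\frac{\pi\rho_0}{\beta_c^{1+\theta}\sin\pi\theta}.
$$

We call the transition *continuous* if $\Lambda_*=0$ at $\beta_c$. The plateau then vanishes at all higher temperatures too, because $x_0$ decreases with $\beta$, so that $B$ and $F$ increase with $\beta$. Define

$$
(k,w)=\begin{cases}\big(2,\ \beta_c^2R^{(3)}/2\big)&\text{if }R^{(3)}>0,\\[2pt]\big(3,\ \tfrac23+\beta_c^2R^{(4)}/6\big)&\text{if }R^{(3)}=0,\end{cases}\qquad\quad\lambda_e=w\mathcal A^k. \tag{31}
$$

At a continuous transition $m=0$ and $\Pi=\Sigma$. With $U=[C]$, the first form of Eq. (21) becomes the exact equation

$$
U=E(\Psi),\qquad\Psi=[f(C)]+\Sigma\ge s . \tag{32}
$$

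It needs no Taylor expansion of $g$ at the edge.

Equation (13) reads $[M]=U/(1-U)-\Sigma$. Thus $[M]\le cU$ for $s\le1$, and also for $s\ge1$ because $[M]$ is bounded. The comparison rule and Eq. (15) give $\Sigma=O([C^3])$ for $s\le1$. It follows that $|[M]-U|\le c[C^2]$, again for all $s$. Equations (10) and (15) now give

$$
\Psi=w[C^k]+O([C^{k+1}]). \tag{33}
$$

*The case $k\theta=1$.* Here $U^k=\mathcal A^k\Psi\,(1+O(\Psi^\delta))$. So Eq. (23) holds with $\lambda=\lambda_e$, and Lemma 3 applies.

*The case $k\theta>1$.* Fix $0<x<1/k$. At an upper record of $U/[\varphi_x]$ near zero, Eq. (24) gives $[C^k]\le cU^k$. Equations (32) and (33) then give $U\le cU^{k\theta}$, which is impossible as $U\to0$. Hence $U=O(s^x)$.

Comparison gives $\Psi=O(s^{kx})$, and so $U=O(s^{kx\theta})$. Choose $x$ with $x'=kx\theta>1/k$. A second comparison, with $\varphi_{x'}$, gives $[C^k]=O(s)$. The monotone function $\Psi/s$ therefore has a limit $\tau\in[1,\infty)$. Hence $U\sim\mathcal A(\tau s)^\theta$, and Karamata's theorem gives the decay of $C$.

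*The case $k\theta<1$, or $k\theta=1$ with $\lambda_e>1$.* Here we do not assume continuity. Equation (15) for a constant kernel gives

$$
\Pi_0(\Lambda)=\tfrac23\Lambda^3+O(\Lambda^4). \tag{34}
$$

Since $q(\Lambda)\sim\Lambda$, we have $\Phi_0+\Pi_0\sim w\Lambda^k$. At $\beta_c$ we also have $B(\eta)\sim\mathcal A\eta^\theta$. Thus $F(\Lambda_1)>\Lambda_1$ for some small $\Lambda_1>0$.

This inequality persists for $\beta$ slightly below $\beta_c$, and it forces $\Lambda_*>\Lambda_1$. For $\beta\le\beta'<\beta_c$, however, $B'(0)$ is bounded, so $F(\Lambda)=O(\Lambda^2)$ uniformly. Arbitrarily small positive roots are then excluded, and the plateau must appear with a jump.

*Existence of continuous transitions.* Take $R=0$, $\frac13\le\theta<1$ and $\mathcal A>0$, with $\frac23\mathcal A^3<1$ if $\theta=\frac13$. For $L>0$, define $\rho$ at $\beta=1$ by

$$
\frac1{\mathcal G(z)}=1+z+\mathcal A\Big(\frac{Lz}{z+L}\Big)^\theta . \tag{35}
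$$

The right side preserves the upper half-plane, is real on the real axis outside $[-L,0]$, and behaves as $z$ at infinity. It therefore defines a compactly supported probability law. This law has $\xi_+=0$ and $\beta_c=1$, and it satisfies Eq. (30).

Here $B(\eta)\le\mathcal A\min\{\eta,L\}^\theta$. Any root of Eq. (19) thus obeys both

$$
\Lambda\le\mathcal AL^\theta\qquad\text{and}\qquad\Lambda\le\mathcal A\big(\tfrac23\Lambda^3+c\Lambda^4\big)^\theta .
$$

For small $L$, only $\Lambda=0$ does. We have proved our main result.

**Theorem 2.** *Let $H=0$, assume Eq. (30), and define $k$ and $\lambda_e$ by Eq. (31).*

1. *If $\theta>1/k$ and the transition is continuous, then at $\beta_c$, for some $1\le\tau<\infty$,*

$$
C(t)\sim\frac{\mathcal A}{\Gamma(1-\theta)}\Big(\frac\tau t\Big)^{\theta}. \tag{36}
$$

2. *If $\theta=1/k$ and the transition is continuous, then $\lambda_e\le1$. For $\lambda_e=1$, no power law bounds the decay at $\beta_c$. For $\lambda_e<1$, there is $0<t_0<\infty$ such that*

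$$
C(t)\sim\Big(\frac{t_0}t\Big)^a,\qquad\frac{\Gamma^k(1-a)}{\Gamma(1-ka)}=\lambda_e,\qquad0<a<\frac1k . \tag{37}
$$

3. *If $\theta<1/k$, or if $\theta=1/k$ and $\lambda_e>1$, the plateau appears discontinuously at some $\beta_d<\beta_c$.*

4. *Every $a\in(0,1)$ with $a\neq\frac13$ is the decay exponent at a continuous transition of a purely two-body model.*

For $k=2$ and $\theta=\frac12$, Eq. (37) is the MCT relation (1). For $R=0$ it is Eq. (2). The SK model has $\theta=\frac12$, $\mathcal A=1$ and $k=3$, and Eq. (36) has the form found in Ref. [10].

Part 4 shows that the zero-field value $a=\frac12$ comes from the square-root edge. Spin-reversal symmetry, which forces $w_2=0$, does not fix the exponent.

## IV. Random Orthogonal Model

The ROM [11,16] has $R=0$ and $\rho=\alpha\delta_1+(1-\alpha)\delta_{-1}$. Since $\mathcal G(z_+)=\infty$, the edge is never reached. At $H=0$ the transition is discontinuous, and Theorem 1 applies. The numerical evaluation in Ref. [6] indicated $\lambda\to\frac12$ as $\alpha\to0$ and $\lambda\to\frac23$ as $\alpha\to1$. We now derive both limits.

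Put $\bar\xi=\beta(2\alpha-1)$ and $V=4\alpha(1-\alpha)\beta^2$. Then $z-1/\mathcal G=\bar\xi+V/(z+\bar\xi)$, so

$$
B(\eta)=\frac{A_1\eta}{1+A_2\eta},\qquad A_2=\frac1{z_0+\bar\xi},\qquad A_1=VA_2^2 .
$$

Equations (19) and (27) read $B(\Pi_0)=\Lambda$ and $B'(\Pi_0)\Pi_0'=1$. Together with $\mathcal G(z_0)=1$, they give

$$
A_1=\frac{\Lambda^2\Pi_0'}{\Pi_0^2},\qquad A_2=\frac{A_1}\Lambda-\frac1{\Pi_0},\qquad\frac{2\alpha-1}{\sqrt{\alpha(1-\alpha)}}=\frac{1-A_1-A_2}{\sqrt{A_1}} . \tag{38}
$$

Thus $\alpha$ is a continuous function of the critical value of $\Lambda$.

Write $v_j=\langle v^j\rangle$, and regard $x=1/(1+\eta+B)$ as a function of $B=g(1)-g(x)$. Then $g''=x''/x'^3$. At the transition,

$$
x=v_1,\qquad x'=-v_2,\qquad x''=\frac{2v_2^2}{v_1}-v_1^2\eta'',\qquad\eta''=2\Pi_0'\Big(\frac{\Pi_0'}{\Pi_0}-\frac1\Lambda\Big).
$$

Equation (29) becomes a function of $\Lambda$ alone:

$$
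\lambda=\frac{2(v_2-v_3)}{v_3-v_2^2/v_1+(v_2-v_1^2)\,(\Pi_0'/\Pi_0-1/\Lambda)} . \tag{39}
$$

For $\Lambda\to0$ we have $v_j=1-j\Lambda+O(\Lambda^2)$, $\Pi_0\sim\frac23\Lambda^3$ and $\Pi_0'\sim2\Lambda^2$. The numerator of Eq. (39) behaves as $2\Lambda$ and the denominator as $4\Lambda$. Equation (38) gives $\alpha\sim\Lambda^4/2$.

For $\Lambda\to\infty$ we expand the Gaussian factor in

$$
v_j=\frac{e^{-\Lambda/2}}{\sqrt{2\pi\Lambda}}\int e^{-x^2/2\Lambda}\operatorname{sech}^{2j-1}x\;dx .
$$

This gives $v_2/v_1\to\frac12$ and $v_3/v_2=\frac34+\frac1{12\Lambda}+O(\Lambda^{-2})$. The denominator of Eq. (39) equals $v_3-v_2/\Lambda$ up to an exponentially small relative error. Hence $\lambda=\frac23+\frac{16}{27\Lambda}+O(\Lambda^{-2})$. Equation (38) gives $1-\alpha\sim\Lambda^2v_2$, so $|\ln(1-\alpha)|\sim\Lambda/2$.

By continuity, $\alpha$ can approach $0$ or $1$ only in these two limits. Therefore

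$$
\lim_{\alpha\to0}\lambda=\frac12,\qquad\qquad\lambda-\frac23\sim\frac{8}{27\,|\ln(1-\alpha)|}\quad(\alpha\to1). \tag{40}
$$

The value $\frac23$ is approached logarithmically and from above. In particular, $\lambda$ is not monotone in $\alpha$.

## V. Summary and conclusions

We have derived the critical decay of Ising spin glasses with orthogonally invariant and $p$-body couplings directly from their dynamical mean-field equations. A variational formula controls the single-spin self-energy, and a comparison argument proves the power law.

At regular critical points with a nonzero plateau, the static formula of Ref. [6] is correct, and it extends to discontinuous transitions in a field. At continuous zero-field transitions the exponent is governed by the spectral edge, and Eqs. (36) and (37) replace the MCT relation. For two-body couplings, the necessary condition $\theta>0$ of Ref. [11] for a continuous transition sharpens to $\theta\ge\frac13$, and this threshold is attained.

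We have not treated the departure from the plateau, so the MCT exponents $b$ and $\gamma$ still follow from Eq. (29) only through the usual scaling arguments. The precise decay at $\lambda=1$ and edge singularities in a nonzero field also lie outside our theorems.

## References

1. W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009).
2. H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).
3. A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993).
4. F. Caltagirone, U. Ferrari, L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Phys. Rev. Lett. **108**, 085702 (2012).
5. G. Parisi and T. Rizzo, Phys. Rev. E **87**, 012101 (2013).
6. F. Caltagirone, U. Ferrari, L. Leuzzi, G. Parisi and T. Rizzo, arXiv:1203.2249.
7. L. Leuzzi and T. Rizzo, arXiv:2403.07565.
8. Z. Fan, T. Misiakiewicz, L. Wang and G. G. Wen, arXiv:2607.10102.
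9. Y. Kabashima, arXiv:2610.24942.
10. G. Szamel, arXiv:2611.04078.
11. R. Cherrier, D. S. Dean and A. Lefèvre, Phys. Rev. E **67**, 046112 (2003).
12. T. R. Kirkpatrick and D. Thirumalai, Phys. Rev. B **36**, 5388 (1987).
13. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Chs. 6 and 7.
14. W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).
15. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
16. E. Marinari, G. Parisi and F. Ritort, J. Phys. A **27**, 7647 (1994).
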